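\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bul}{\medskip\noindent$\bullet$ }

\title{Rank-based diffusions with four or more particles are chaotic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ Brownian particles with drifts and variances assigned by rank. The variances are strictly concave in the rank and differ at neighboring ranks, so there are no triple collisions, and strong solutions exist from every configuration of distinct points. We identify the linearization of the flow as a product of matrices with Cauchy entries. In equilibrium its Lyapunov exponent is negative for $n=3$ and positive for every $n\ge4$, whatever the coefficients. The stationary solution is a function of the driving noise when $n=3$; when $n\ge4$, its conditional distribution given the noise has no atoms. We also show that six or more driftless particles started from a common point admit no strong solution, however close the variances are to being equal.
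\end{abstract}

\section{Introduction}

We study $n\ge3$ particles $X_1(\cdot),\dots,X_n(\cdot)$ on the real line, each driven by its own Brownian motion. The particle that currently holds rank $k$ receives drift $g_k\in\R$ and dispersion $\sigma_k>0$. Ranks are counted from the bottom and ties are resolved by name. With $\mathfrak r_i(x)$ the rank of the coordinate $x_i$ in $x\in\R^n$, and with independent standard Brownian motions $B_i(\cdot)$, the equations are
\begin{equation}\label{sde}
\dd X_i(t)=g_{\mathfrak r_i(X(t))}\,\dd t+\sigma_{\mathfrak r_i(X(t))}\,\dd B_i(t),\qquad i=1,\dots,n.
\end{equation}
We write $R_1\le\dots\le R_n$ for the ranked positions and $G_k=R_{k+1}-R_k$ for the gaps; the vector $G(\cdot)$ takes values in the nonnegative orthant. \emph{Throughout the paper} we assume
\begin{equation}\label{conc}
\sigma_{k-1}^2+\sigma_{k+1}^2<2\sigma_k^2\quad(1<k<n),\qquad \sigma_k\ne\sigma_{k+1}\quad(1\le k<n).
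\end{equation}
Then three particles never meet at a positive time, and \eqref{sde} has a pathwise unique, strong solution from every configuration without a triple tie.

We ask whether the noise \emph{alone} determines the particles when no such configuration is supplied. This question arises in two situations. In one, the gaps start at the corner of the orthant. In the other, the system has been running forever. Under the stability condition
\begin{equation}\label{stab}
\frac1k\sum_{j=1}^k g_j>\frac1n\sum_{j=1}^n g_j,\qquad k=1,\dots,n-1,
\end{equation}
the positions relative to the center of mass have a unique invariant distribution. There is then a stationary version $Z(t)$, $t\in\R$, of these relative positions, driven by a two-sided Brownian motion $B(\cdot)$ whose increments after any time are independent of the past.

\begin{theorem}\label{T1}
Assume \eqref{stab}. If $n=3$, then $Z(t)$ is a measurable function of the increments of $B(\cdot)$ before time $t$. If $n\ge4$, the conditional distribution of $Z(t)$ given the entire path of $B(\cdot)$ has almost surely no atoms; in particular, there is no strong stationary solution.
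\end{theorem}

\begin{theorem}\label{T2}
Let $g_1=\dots=g_n=0$ and $X(0)=0$. If $n=3$, the solution of \eqref{sde} is strong and pathwise unique. If $n\ge6$, then for each $t>0$ the conditional distribution of $X(t)$ given $B(\cdot)$ has almost surely no atoms; there is no strong solution, and pathwise uniqueness fails.
\end{theorem}

Both results come from the response of the system to a small change in its initial configuration.

\begin{theorem}\label{T3}
Assume \eqref{stab}, let $X(0)$ have the distribution of $Z(0)$, and fix $d\in\R^n$. Let $G^\varepsilon(\cdot)$ be the gaps of the solution started at $X(0)+\varepsilon d$ and driven by the same noise. As $\varepsilon\downarrow0$,
\[
\varepsilon^{-1}\big(G^\varepsilon(T)-G(T)\big)\ \Longrightarrow\ M(T)\,u,\qquad u:=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\big(G^\varepsilon(0)-G(0)\big),
\]
where $M(T)$ is the random matrix in \eqref{M}. The limit $\Lambda=\lim_{T\to\infty}T^{-1}\log\|M(T)\|$ along the integers exists almost surely and is constant. We have $\Lambda<0$ if $n=3$, and $\Lambda>0$ if $n\ge4$.
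\end{theorem}

These thresholds do not depend on the coefficients. In particular, the variances may be arbitrarily close to a constant, although for equal variances the solution in Theorem~\ref{T2} is just a multiple of $B(\cdot)$. We leave open the cases $n=4,5$ and the case of general drifts in Theorem~\ref{T2}. Variances that are linear in the rank lie on the boundary of \eqref{conc} and are not covered.

\subsection{Preview}

Section~\ref{S2} recalls known facts and places the two situations in a common stationary framework. In Section~\ref{S3} we show that when two particles collide, their infinitesimal displacements are replaced by a common, Cauchy distributed value. Section~\ref{S4} derives the theorems from this fact and from three propositions, which are proved in Sections~\ref{S5}--\ref{S7}.

The central step is in Section~\ref{S6}. A lower bound on the growth of the linearized flow is obtained by replacing every Cauchy variable with $\sqrt{-1}$. After a change of basis all entries become nonnegative, and the resulting growth factor is $\sqrt2\cos(\pi/n)$, which equals one at $n=4$. An estimate on near-triple collisions is proved in the Appendix.

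\subsection{Connections}

Systems of the form \eqref{sde} were studied as models of equity markets by Banner, Fernholz and Karatzas \cite{BFK} and Ichiba \emph{et al.}\ \cite{hybrid}. For two particles, strong solvability is due to Fernholz \emph{et al.}\ \cite{FIKP}; see also Prokaj \cite{Prokaj}, and Hajri and Raimond \cite{HR} for coalescence in a related equation. Ichiba, Karatzas and Prokaj \cite{IKP} added a reflecting barrier. They asked whether strength survives a visit to the corner of the quadrant, and whether their analysis extends to higher dimensions. These questions are our starting point; the planar question itself is not settled here.

Ichiba, Karatzas and Shkolnikov \cite{IKS} constructed strong solutions up to the first triple collision and conjectured that they cease to exist afterwards. Sarantsev \cite{Sar} proved that concavity of the variances characterizes the absence of triple collisions. Ichiba and Karatzas \cite{IK} found a loss of strength in a degenerate system of three particles. The obstruction described here occurs in uniformly elliptic systems which, at positive times, have only binary collisions.

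For smooth random flows, the relation between Lyapunov exponents and conditional distributions given the noise goes back to Le Jan \cite{LeJan}, Ledrappier and Young \cite{LY} and Baxendale \cite{Bax}. Growth of small discrepancies was used to disprove pathwise uniqueness by Bass and Burdzy \cite{BB} for oblique reflection, and by Luo and Zhao \cite{LZ} for critical equations. The smooth theory does not apply to \eqref{sde}, whose difference quotients converge only in distribution. Moreover, a positive exponent does not by itself prevent synchronization; see Scheutzow and Vorkastner \cite{SV}.

Our matrices, with the Cauchy variables set to zero, are those that differentiate the Skorokhod map; see Lipshutz and Ramanan \cite{LR}. The inequalities \eqref{mahler} are half-plane versions of classical inequalities for the Mahler measure \cite{Mahler}. The comparison with a skew-symmetric process in the Appendix is an idea from \cite{Sar}.

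\section{On ranks, gaps and collisions}\label{S2}

Constants $c,C\in(0,\infty)$ depend only on $n$ and the coefficients, and may change from line to line. For $x\in\R^n$ with ordered coordinates $x_{(1)}\le\dots\le x_{(n)}$, set
\[
\|x\|:=x_{(n)}-x_{(1)},\qquad \varrho(x):=\min_{1\le k\le n-2}\big(x_{(k+2)}-x_{(k)}\big).
\]
Let $\Pi$ be the orthogonal projection onto $H=\{x:\sum_i x_i=0\}$; on $H$, $\|\cdot\|$ is a norm. We use the following known facts.

\begin{itemize}
\item[(F1)] From every initial point, \eqref{sde} has a weak solution, unique in distribution \cite{BP}. The joint law of $(X,B)$ is also unique, since $B$ can be recovered from $X$. A nondegenerate It\^o process spends no time in Lebesgue null sets \cite{Krylov}. With positive probability, $X(\cdot)$ stays for a given finite time in any tube around a continuous path issued from $X(0)$; see \cite[Section I.8]{Bass}.

\item[(F2)] There are independent Brownian motions $V_k$, and continuous nondecreasing processes $L_k$ that increase only when $G_k=0$, with $L_0=L_n=0$, such that \cite{BFK,hybrid}
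\begin{equation}\label{ranks}
\dd R_k=g_k\,\dd t+\sigma_k\,\dd V_k+\tfrac12(\dd L_{k-1}-\dd L_k).
\end{equation}

\item[(F3)] For concave variances, almost surely no two gaps vanish at the same positive time \cite{Sar}.

\item[(F4)] Pathwise uniqueness holds for two particles from every initial point \cite{FIKP}, and for $n$ particles until the first triple collision \cite{IKS}. By (F3), solutions started in $\{\varrho>0\}$ are strong for all times.

\item[(F5)] Under \eqref{stab}, the process $\Pi X(\cdot)$ has a unique invariant probability measure \cite{hybrid}.
\end{itemize}

\subsection{Two stationary regimes}

In the \emph{equilibrium regime}, \eqref{stab} holds, $Z(\cdot)$ is as in Theorem~\ref{T1}, and we set $W:=B$, $\theta:=0$. In the \emph{corner regime}, the drifts vanish, $X(0)=0$, and we set
\begin{equation}\label{lamp}
Z(s):=e^{-s/2}\,\Pi X(e^s),\qquad \dd W(s):=e^{-s/2}\,\dd B(e^s),\qquad s\in\R,\qquad \theta:=\tfrac12 .
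\end{equation}
With $g(x)$ and $\sigma(x)$ the drift vector and dispersion matrix of \eqref{sde}, in both regimes
\begin{equation}\label{Z}
\dd Z=-\theta Z\,\dd s+\Pi\big(g(Z)\,\dd s+\sigma(Z)\,\dd W\big).
\end{equation}
The process $Z(\cdot)$ is stationary and ergodic. In the corner regime, this follows from scaling, uniqueness in law and Blumenthal's zero-one law. Its marginal distribution $\pp$ is absolutely continuous on $H$, by (F1). In the corner regime, solutions of \eqref{Z} on $[0,T]$ correspond through \eqref{lamp} to driftless solutions of \eqref{sde} on $[1,e^T]$. We use this to transfer statements on finite horizons.

\bul Let $\mu$ be the conditional distribution of $Z(0)$ given all the increments of $W$. Given only the increments after time $-t$, the conditional distribution is the image of $\pp$ under the solution map of \eqref{Z} over $[-t,0]$. By martingale convergence these images tend weakly to $\mu$, almost surely. Thus $\mu$ depends only on the increments before time $0$. Set
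\[
\nu:=\E[\mu\otimes\mu].
\]
It follows that two solutions $Z,Z'$ of \eqref{Z}, with the same noise and with independent initial values of law $\pp$, satisfy
\begin{equation}\label{two}
(Z(t),Z'(t))\ \Longrightarrow\ \nu,\qquad t\to\infty.
\end{equation}
The solution map over $[0,t]$ is independent of $\mu$, and carries $\mu$ to a random measure with the same law. Therefore $\nu$ is invariant for the motion of two solutions driven by the same noise.

\begin{proposition}\label{Pint}
In both regimes, $\int\varrho^{-2}\,\dd\pp<\infty$.
\end{proposition}

The proof is in the Appendix. It is the only place where strictness of the concavity in \eqref{conc} is used.

\subsection{The collision word}\label{word}

Call the gap $k$ \emph{spent} at time $t$ if it has vanished at some time in $[0,t]$, and neither of the gaps $k\pm1$ has vanished since then. A collision is \emph{effective} if the gap that vanishes was not spent just before. By (F3) and continuity, the effective collision times $t_1<t_2<\cdots$ do not accumulate. Let $k_j$ be the gap that vanishes at $t_j$. The \emph{collision word} $w(T)$ lists the letters $k_j$ with $t_j\le T$, and $|w(T)|$ is its length.

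Take any finite word $v$ without immediate repetitions. There is a polygonal path in $\R^n$ that crosses the hyperplanes $\{x_i=x_j\}$ one at a time, transversally, at the ranks prescribed by $v$. By (F1), with positive probability the gaps that vanish during $[0,1]$ spell $v$, once immediate repetitions are deleted. The ergodic theorem gives:
\begin{equation}\label{freq}
\text{\emph{the intervals $[m,m+1]$ on which $Z(\cdot)$ spells $v$ have a constant, positive frequency.}}
\end{equation}
In particular, all the $t_j$ are finite for $\pp$-a.e.\ initial point.

\section{Analysis}\label{S3}

\subsection{One collision}

\begin{proposition}\label{Ppair}
Let $X,X'$ solve the two-particle system with characteristics $(g_k,\sigma_k)$ and $(g_{k+1},\sigma_{k+1})$, driven by the same noise. Put $D=X'-X$ and $\delta=|D_1(0)-D_2(0)|$, and let $\tau$ be the first time at which $D_1=D_2$. Then $D(\cdot)$ is constant after $\tau$, and the following hold.
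\begin{enumerate}
\item[(i)] If the drifts vanish, then $\tau<\infty$ a.s., and $D(\cdot)$ is a time change of a planar Brownian motion stopped on the diagonal. In particular, with $\gamma$ a standard Cauchy variable,
\begin{equation}\label{cauchy}
D_1(\tau)=D_2(\tau)=\tfrac12\big(D_1(0)+D_2(0)+\delta\gamma\big).
\end{equation}
\item[(ii)] General drifts are removed from both solutions at once by adding a constant drift to $B(\cdot)$ and translating all particles at a common speed.
\item[(iii)] If $|X_1(0)-X_2(0)|\le\delta$, the total variation distance between the law of $D(t)$ and the law in \eqref{cauchy} is at most $C\big((\delta^2/t)^{1/5}+t^{1/2}\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constancy after $\tau$ follows from (F4) and translation invariance. Since $\sigma_k\ne\sigma_{k+1}$, we can write $g_j=a\sigma_j+a'$ for $j=k,k+1$. This proves (ii).

Let the drifts vanish. Put $Y=X_1-X_2$, $Y'=X_1'-X_2'$, $\Delta=Y'-Y$ and $m=(Y+Y')/2$. We may assume $\Delta(0)=\delta>0$. Before $\tau$ we have
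\begin{equation}\label{dD}
\dd D=(\sigma_{k+1}-\sigma_k)\,\one_{\{|m|<\Delta/2\}}\,(\dd B_1,-\dd B_2),
\end{equation}
so $D$ is a time-changed planar Brownian motion. To estimate $\tau$, define
\[
\phi(m,\Delta):=\begin{cases}|m|,&|m|\ge\Delta/2,\\ m^2/\Delta+\Delta/4,&|m|<\Delta/2.\end{cases}
\]
This function is $C^1$ on $\{\Delta>0\}$ and dominates $|m|\vee(\Delta/4)$. Its second derivatives are bounded by $C\Delta^{-1}\one_{\{|m|\le\Delta/2\}}$. They are continuous off the lines $Y=0$ and $Y'=0$, on which the process spends no time, so It\^o's formula applies.

Fix $b\ge2\delta$, and let $\zeta$ be the first time at which $|m|\vee\Delta=b$. By \eqref{dD}, the drift of $\Delta\log(b/\Delta)$ is $-(\sigma_{k+1}-\sigma_k)^2\Delta^{-1}\one_{\{|m|<\Delta/2\}}$. Hence, for $C$ large, $\phi+C\Delta\log(b/\Delta)$ is a nonnegative local supermartingale until $\tau\wedge\zeta$. Therefore
\[
\P(\zeta<\tau)\le C\,\frac\delta b\Big(1+\log\frac b\delta\Big)\le C(\delta/b)^{1/2}.
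\]
The process $Y$ is a multiple of a Brownian motion, so $\E(\zeta\wedge\tau)\le Cb^2$. Choosing $b=\delta^{1/5}t^{2/5}$ gives $\P(\tau>t)\le C(\delta^2/t)^{1/5}$; this bound is trivial if $b<2\delta$.

Now (i) follows from the hitting distribution of a line. Part (iii) follows from the bound on $\tau$, because a constant drift changes Wiener measure on $[0,t]$ by at most $Ct^{1/2}$ in total variation.
\end{proof}

\subsection{The linearized flow}

For two solutions $X,X'$ of \eqref{sde}, let $D_{[k]}$ be the coordinate of $D=X'-X$ that belongs to the particle of rank $k$ \emph{in $X$}. We record $D$, modulo translations, by the vector $u\in\R^{n-1}$ with $u_k=D_{[k+1]}-D_{[k]}$, and we put $\|u\|:=\|D\|$. Matrices carry the corresponding operator norm.

Let $e_1,\dots,e_{n-1}$ be the standard basis and $e_0=e_n=0$. The rule \eqref{cauchy} acts on $u$ through the matrix $A_k(\gamma)$, where
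\[
A_k(z)\,e_k:=\frac{1+z}2\,e_{k-1}+\frac{1-z}2\,e_{k+1},\qquad A_k(z)\,e_j:=e_j\quad(j\ne k).
\]
For a word $w=(k_1,\dots,k_m)$, put $A_w(z_1,\dots,z_m):=A_{k_m}(z_m)\cdots A_{k_1}(z_1)$. With standard Cauchy variables $\gamma_1,\gamma_2,\dots$, independent of each other and of everything else, define
\begin{equation}\label{M}
M(T):=A_{w(T)}\big(\gamma_1,\dots,\gamma_{|w(T)|}\big).
\end{equation}

\begin{proposition}\label{Plin}
For $\pp$-a.e.\ $x$ the following holds. Let $X$ and $X^\varepsilon$ solve \eqref{sde} with the same noise, from $x$ and $x+\varepsilon d^\varepsilon$. Let $U^\varepsilon(t)$ be the vector that records $\varepsilon^{-1}(X^\varepsilon(t)-X(t))$, and suppose $U^\varepsilon(0)\to u$. Then
\[
\E\big[F\,f(U^\varepsilon(T))\big]\longrightarrow\E\big[F\,f(M(T)u)\big]
\]
for every bounded functional $F$ of $B(\cdot)$ and every bounded continuous $f$.
\end{proposition}

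\begin{proof}
We construct by induction stopping times $\tau_j^\varepsilon\ge t_j$, with $\tau_0^\varepsilon=t_0=0$ and $\tau_j^\varepsilon\to t_j$ in probability, such that:
\begin{enumerate}
\item[(a)] $U^\varepsilon(\tau_j^\varepsilon)$ converges, in the sense of the statement, to $A_{k_j}(\gamma_j)\cdots A_{k_1}(\gamma_1)u$;
\item[(b)] with probability tending to one, $U^\varepsilon_k(\tau_j^\varepsilon)=0$ for every gap $k$ that is spent at time $t_j$.
\end{enumerate}
Suppose this has been done for $j$. Let $s^\varepsilon$ be the first time after $\tau_j^\varepsilon$ at which $G_k\le\varepsilon|U_k^\varepsilon(\tau_j^\varepsilon)|$ for some gap $k$ that is not spent at $t_j$. Call this gap $k^\varepsilon$.

On the event in (b), the process $X(\cdot)+X^\varepsilon(\tau_j^\varepsilon)-X(\tau_j^\varepsilon)$ has the same ranking as $X(\cdot)$ on $[\tau_j^\varepsilon,s^\varepsilon)$. It therefore solves \eqref{sde} there, and by (F4) the vector $U^\varepsilon$ is constant on this interval. The gaps not spent at $t_j$ are positive on $[t_j,t_{j+1})$, and $U^\varepsilon(\tau_j^\varepsilon)$ is tight. Thus $s^\varepsilon\to t_{j+1}$ in probability and $\P(k^\varepsilon=k_{j+1})\to1$.

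Put $\tau_{j+1}^\varepsilon:=(s^\varepsilon+\varepsilon)\vee t_{j+1}$. By (F3), with probability tending to one, only the pair at the gap $k^\varepsilon$ exchanges ranks during $[s^\varepsilon,\tau_{j+1}^\varepsilon]$, in either solution. Apply Proposition~\ref{Ppair}(iii) with $t=\varepsilon$. It gives (b) for $j+1$. With $Q_kf(u):=\E f(A_k(\gamma)u)$, it also gives
\[
\E\big[f(U^\varepsilon(\tau^\varepsilon_{j+1}))\,\big|\,\mathfrak F^B(s^\varepsilon)\big]-Q_{k^\varepsilon}f\big(U^\varepsilon(\tau_j^\varepsilon)\big)\longrightarrow0\quad\text{in }L^1 .
\]
The martingale $\E[F\,|\,\mathfrak F^B(t)]$ is continuous, so its values at $s^\varepsilon$ and $\tau^\varepsilon_{j+1}$ differ by $o(1)$ in $L^1$. Consequently
\[
\E\big[F f(U^\varepsilon(\tau^\varepsilon_{j+1}))\big]=\sum_k\E\big[F\,\one_{\{k_{j+1}=k\}}\,Q_kf(U^\varepsilon(\tau_j^\varepsilon))\big]+o(1).
\]
Each $Q_kf$ is bounded and continuous, so (a) holds for $j+1$.

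Finally, $T$ is a.s.\ not a collision time. On $\{t_j<T<t_{j+1}\}$ we have $U^\varepsilon(T)=U^\varepsilon(\tau_j^\varepsilon)$, outside an event of vanishing probability.
\end{proof}

\subsection{Two estimates}

From now on, $w(T)$ and $M(T)$ refer to the stationary process $Z(\cdot)$ on $[0,T]$, in either regime, and $T$ is an integer. The first estimate limits how fast two actual solutions can approach each other.

\begin{proposition}\label{Pui}
Fix $T$.
\begin{enumerate}
\item[(i)] The variables $|w(T)|$ and $\sup_{0\le s\le T}\log^-\varrho(Z(s))$ are integrable.
\item[(ii)] Let $Z'$ be another solution of \eqref{Z} with the same noise, with $\varrho(Z'(0))>0$ and $Z'(0)\ne Z(0)$ a.s. Then $Z'(T)\neq Z(T)$ a.s. As $Z'$ ranges over all such solutions, the variables
\[
\log^-\big(\|Z'(T)-Z(T)\|\,/\,\|Z'(0)-Z(0)\|\big)
\]
are uniformly integrable.
\end{enumerate}
\end{proposition}

The second estimate says that the linearized flow expands every direction. Put
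\[
\Phi(T):=\inf_{\|u\|=1}\E\big[\log\|M(T)u\|\,\big|\,Z(\cdot)\big].
\]

\begin{proposition}\label{Pgrow}
If $n\ge4$, there is a constant $\lambda>0$ such that
\begin{equation}\label{grow}
\E\big(\lambda T-\Phi(T)\big)^+=o(T),\qquad T\to\infty .
\end{equation}
In the corner regime with $n\ge5$, this holds with
\begin{equation}\label{lam}
\lambda=\lambda_n:=\frac12\cdot\frac{\log(\sqrt2\cos(\pi/n))}{-\log\cos(\pi/n)} .
\end{equation}
\end{proposition}

\section{Synthesis}\label{S4}

\subsection{The conditional distribution}

\begin{proposition}\label{Patom}
If \eqref{grow} holds with $\lambda>\theta$, then $\mu$ has almost surely no atoms.
\end{proposition}

\begin{proof}
The mass that $\nu$ gives to the diagonal is $p=\E\sum_x\mu(\{x\})^2$. Suppose $p>0$. Fix $T$ so large that, with $\beta:=(\lambda-\theta)T$,
\begin{equation}\label{c1}
\E(\lambda T-\Phi(T))^+\le p\beta/4 .
\end{equation}
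Take $Z,Z'$ as in \eqref{two}, and put
\[
\Xi(t):=\log\|Z'(t)-Z(t)\|,\qquad \eta(t):=\Xi(t+T)-\Xi(t).
\]
By Tanaka's formula, the expected local times of $Z_1(\cdot)$ on $[0,1]$ are bounded uniformly in the level. So $Z_1(0)$ has a bounded density, and $\E\,\Xi(0)^-<\infty$.

By Proposition~\ref{Pui}(i), $\log^+\|M(T)\|$ is integrable. By part (ii) and the stationarity of $Z$, the variables $\eta(t)^-$ are uniformly integrable. We can thus fix $a>0$ with
\begin{equation}\label{c2}
\E\big(\log\|M(T)\|-a\big)^++\sup_t\E\big[\eta(t)^-\,\one_{\{\eta(t)^->a\}}\big]\le p\beta/4 .
\end{equation}
Write $[y]_a=(y\wedge a)\vee(-a)$, and $\psi_b(y)=y\wedge(-b)$ for $b>0$. Considering the three possible positions of $\Xi$ relative to $[-b-a,-b+a]$, we find
\begin{equation}\label{tele}
\psi_b(\Xi+\eta)-\psi_b(\Xi)\ \ge\ \one_{\{\Xi\le-b-a\}}[\eta]_a-a\,\one_{\{|\Xi+b|\le a\}}-\eta^-\one_{\{\eta^->a\}} .
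\end{equation}

Let $f_b(x)$ be the infimum of $\E_{x,x'}[\eta(0)]_a$ over $x'$ with $\varrho(x')>0$ and $0<\|x'-x\|\le e^{-b}$. By Proposition~\ref{Plin} and compactness of the unit sphere, for $\pp$-a.e.\ $x$,
\begin{align*}
\lim_{b\to\infty}f_b(x)&\ge\inf_{\|u\|=1}\E_x\big[\log\|M(T)u\|-\theta T\big]_a\\
&\ge\beta-\E_x(\lambda T-\Phi(T))^+-\E_x\big(\log\|M(T)\|-a\big)^+ .
\end{align*}
Since $Z(t)$ has law $\pp$, the Markov property shows that the first term on the right of \eqref{tele}, at time $t$, has expectation at least
\[
\beta\,\P\big(\Xi(t)\le-b-a\big)-\int(\beta-f_b)^+\,\dd\pp .
\]
By \eqref{two}, we have $\liminf_t\P(\Xi(t)\le-b-a)\ge p$, and
\[
\limsup_t\P\big(|\Xi(t)+b|\le a\big)\le\nu\big(0<\|x'-x\|\le e^{a-b}\big)\longrightarrow0\qquad(b\to\infty).
\]
Combining these facts with \eqref{c1}, \eqref{c2} and bounded convergence, we obtain for $b$ large
\[
\liminf_{t\to\infty}\E\big[\psi_b(\Xi(t+T))-\psi_b(\Xi(t))\big]\ge p\beta/4 .
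\]
Hence $\E\psi_b(\Xi(mT))\to+\infty$ as $m\to\infty$. This is impossible, because $\psi_b\le0$.
\end{proof}

The opposite conclusion for three particles is proved in Section~\ref{S7}.

\begin{proposition}\label{Pthree}
If $n=3$, then in both regimes $\mu$ is almost surely a point mass.
\end{proposition}

\subsection{Denouement}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Theorem~\ref{T1} follows from Propositions~\ref{Pgrow}, \ref{Patom} and \ref{Pthree} with $\theta=0$.

In the corner regime, $\lambda_n>1/2$ is equivalent to $\sqrt2\cos^2(\pi/n)>1$, that is, to $n\ge6$. Then the conditional distribution of $\Pi X(1)$ given $B$ has no atoms. The same follows for $X(1)$, and for $X(t)$ by scaling. The joint law of $(X,B)$ is unique, so no solution is strong. By the Yamada--Watanabe theorem, pathwise uniqueness fails.

For $n=3$, Proposition~\ref{Pthree} shows that $\Pi X(\cdot)$ is adapted to $B(\cdot)$. So are the ranks, and so is $X=\int\sigma(X)\,\dd B$. By uniqueness of the joint law, every solution is this same functional of its Brownian motion.
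\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The convergence follows from Proposition~\ref{Plin}, because the two rankings agree at time $T$ with probability tending to one.

Form the matrix \eqref{M} afresh on each interval $[m,m+1]$, with new Cauchy variables. This gives a stationary ergodic sequence of matrices, and $\log^+$ of their norm is integrable. Their product has the law of $M(\cdot)$: the additional letters belong to spent gaps, so they act on vanishing coordinates. The subadditive ergodic theorem gives the existence of $\Lambda=\lim T^{-1}\E\log\|M(T)\|$.

For $n\ge4$ we have $\Lambda\ge\lambda>0$, by \eqref{grow}. For $n=3$ the letters alternate, and each letter after the first multiplies the norm by $|1\pm\gamma_j|/2$. We have
\begin{equation}\label{three}
\E\log\big(|1\pm\gamma|/2\big)=-\tfrac12\log2,
\end{equation}
and $\liminf|w(T)|/T>0$ by \eqref{freq}. Thus $\Lambda<0$.
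\end{proof}

\begin{remark}
Ranking is a finite-to-one map. So in the nonatomic cases, even the gaps are not determined by $B(\cdot)$. This contrasts with the planar filtration identities of \cite[Section 8]{IKP}, where the Brownian motions attached to the names determine both the positions and the ranks.
\end{remark}

\begin{remark}
For zero drifts, pathwise uniqueness fails from every point with at least six equal coordinates. Indeed, for a positive time the tied particles form an autonomous system that satisfies \eqref{conc}. Two copies of it, conditionally independent given their noise, differ at all positive rational times. We complete both copies with the same solution for the other particles, and continue them by (F4). The construction is local. It therefore also produces distinct solutions, up to a positive stopping time, in the presence of a reflecting barrier located away from the initial positions.
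\end{remark}

\section{Proof of Proposition \ref{Pui}}\label{S5}

We work with the corresponding solutions $X,X'$ of \eqref{sde}, on $[0,T]$ or $[1,e^T]$ according to the regime. We cut time into \emph{phases}, using $X$ only. A phase that begins at the position $x$ has scale $r=1\wedge\varrho(x)$. It ends after time $\varepsilon_0r^2$, or earlier if some particle of $X$ has moved by $r/16$. We fix $\varepsilon_0\in(0,1)$ so small that, from any stopping time and with conditional probability at least $1/2$, no coordinate of $X$ or of $D=X'-X$ moves by $r/16$ within time $\varepsilon_0r^2$.

\bul During a phase, $1\wedge\varrho(X)$ stays in $[r/2,2r]$. So each phase contributes at least $c$ in conditional expectation to $\int(1\vee\varrho(X)^{-2})\,\dd t$. By Proposition~\ref{Pint}, the number $\mathcal N$ of phases begun within our time interval is integrable.

The gaps smaller than $r/2$ at the beginning of a phase are pairwise nonadjacent. They divide the particles into \emph{blocks} of size one or two, which stay at least $3r/8$ apart during the phase. Hence a phase contains at most $n$ effective collisions. It also changes $\log^-\varrho(X)$ by at most $\log2$. This proves (i).

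\bul We claim that, from any stopping time within a phase, with conditional probability at least $c$, the norm $\|D\|$ stays above $c$ times its current value until the phase ends.

If $\|D\|\ge r/4$, this follows from the choice of $\varepsilon_0$. Otherwise, until $\|D\|$ reaches $r/4$, the blocks are separated in $X'$ as well. Up to that time they evolve as independent one- or two-particle systems, and after it the previous case applies. So it suffices to prove the claim for independent blocks on a time interval of length one. By Proposition~\ref{Ppair}(ii) and the Cauchy--Schwarz inequality, we may take the drifts to be zero.

Now $D_i$ is constant for a single particle. For a pair, $(D_i,D_j)$ follows a planar Brownian path stopped on the diagonal. By translation and scaling of these paths, assume that initially $\min_iD_i=0$ and $\max_iD_i=1$. There are two cases.

Suppose $|D_i-D_j|<1/4$ for every pair. With probability at least $c$, all the paths are stopped before moving by $1/3$. Then $\|D\|\ge1/3$ throughout.

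Suppose instead that some pair has $|D_i-D_j|\ge1/4$. With probability at least $c$, its path stays in $\{|y_1-y_2|>1/8\}\cup\{y_1>4\}$ until it is stopped, and every other path is stopped before moving by $2$. There is a particle outside this pair, so $\|D\|\ge1/8$ throughout. The claim is proved.

\bul Let $\zeta_m$ be the logarithm of the ratio between $\|D\|$ at the beginning of the $m$th phase and its minimum over that phase. Iterating the claim gives $\P(\zeta_m>y\,|\,\text{past})\le Ce^{-cy}$. The variable in (ii) is at most $\theta T+\sum_{m\le\mathcal N}\zeta_m$. The sum of the first $m_0$ terms is bounded in $L^2$, and the remainder has expectation at most $C\,\E(\mathcal N-m_0)^+$. The law of $\mathcal N$ does not depend on $X'$, so (ii) follows. \qed

\section{Proof of Proposition \ref{Pgrow}}\label{S6}

\subsection{Logarithmic means}

For complex $a,b$, Poisson's formula for the half-plane and the parallelogram law give
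\begin{equation}\label{poisson}
\E\log|a+b\gamma|=\log\max\big(|a+\ii b|,|a-\ii b|\big)\ge\tfrac12\log\big(|a|^2+|b|^2\big).
\end{equation}
Let $P$ be a complex polynomial that is affine in each variable, and put $\mm(P):=\E\log|P(\gamma_1,\gamma_2,\dots)|$. Applying \eqref{poisson} to one variable, we obtain
\begin{equation}\label{mahler}
\mm(P)\ge\mm\big(P|_{z_j=\ii}\big),\qquad \mm(P)\ge\mm(\partial_jP),\qquad \mm(P)\ge\mm\big(P|_{z_j=\pm1}\big)-\tfrac12\log2 .
\end{equation}
We can write $A_k(z)u=u'+zu''$ with $\|u'\|+\|u''\|\ge c\|u\|$. Applying \eqref{poisson} to a suitable coordinate gives $\E\log\|A_k(\gamma)u\|\ge\log\|u\|-C$. Hence
\begin{equation}\label{crude}
\Phi(T)\ge-C\,|w(T)|.
\end{equation}

\subsection{A complex substitution}

Put $\kappa=\cos(\pi/n)$, $s_k=\sin(\pi k/n)$ and $f_k=e^{-\ii\pi k/4}e_k$. Let $\ell$ be the complex linear functional with $\ell(f_k)=s_k$. Since $(1\pm\ii)/2=e^{\pm\ii\pi/4}/\sqrt2$, we have
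\begin{equation}\label{gauge}
A_k(\ii)\,f_k=\frac{f_{k-1}+f_{k+1}}{\sqrt2}.
\end{equation}
So there are no cancellations in the basis $(f_k)$.

Given a word $v$, let a walker on $\{0,\dots,n\}$ read its letters in order. It takes a step $\pm1$ whenever the letter equals its position. Let $N$ be the number of steps and $J$ the final position. Under $\mathrm E_k$, the walker starts at $k$ and its steps are symmetric; it is absorbed at $0$ and $n$. Under $\widehat{\mathrm E}_k$, it steps from $j$ to $j\pm1$ with probability $s_{j\pm1}/(2\kappa s_j)$ and is never absorbed. Comparing the weights of paths gives
\begin{equation}\label{doob}
\mathrm E_k\big[y^Ns_J\big]=s_k\,\widehat{\mathrm E}_k\big[(y\kappa)^N\big],\qquad y>0.
\end{equation}
Write $P_v(z):=\ell(A_v(z)e_2)$. By \eqref{gauge}, $|P_v(\ii,\dots,\ii)|=\mathrm E_2[2^{N/2}s_J]$. From \eqref{mahler}, \eqref{doob} and Jensen's inequality,
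\begin{equation}\label{key}
\mm(P_v)\ \ge\ \log s_2+\widehat{\mathrm E}_2[N]\,\log(\sqrt2\,\kappa).
\end{equation}
The last logarithm is positive for $n\ge5$.

\bul For $n=4$, \eqref{key} gives only $\mm(P_v)\ge0$, and we need a strict gain. After the consecutive letters $1,3$, every vector has become a multiple of $e_2$. If the letters $2,1,3$ come next, they multiply this vector by the scalar
\[
\chi=\frac{1+z}2\cdot\frac{1-z'}2+\frac{1-z}2\cdot\frac{1+z''}2 .
\]
Let the three variables be independent Cauchy. Given $z=\gamma$, the variable $\chi$ is Cauchy with center $\frac12$ and scale $\frac12(1\vee|\gamma|)$. Thus, by \eqref{poisson},
\[
\mm(\chi)=\E\log\frac{\sqrt{1+(1\vee\gamma^2)}}2>\E\log\frac{|1+\ii\gamma|}2=0.
\]
Suppose $v$ contains $m$ disjoint runs $1,3,2,1,3$. Then $P_v$ is the product of $m$ factors of type $\chi$ and of the polynomial of a shorter word. Therefore
\begin{equation}\label{four}
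\mm(P_v)\ge m\,\mm(\chi)\qquad(n=4).
\end{equation}

\subsection{Arbitrary directions}

Suppose that $w(S)$ contains $n-1,n-2,\dots,1$ as a subsequence, for some $S\le T$. Let $\|u\|=1$, and choose $k$ with $|u_k|\ge c$. We apply \eqref{mahler} to the polynomial $\ell(A_{w(T)}(z)u)$ as follows.

Before the first letter $k$, set $z=1$ at the letters smaller than $k$, and $z=-1$ at the letters larger than $k$. This leaves the $k$th coordinate unchanged. Differentiate in the variable of the first letter $k$. The vector becomes $\frac12u_k(e_{k-1}-e_{k+1})$. If $k>1$, repeat the procedure from this point of the word with $k-1$ in place of $k$, and so on. After the differentiation at a letter $1$, which occurs within $w(S)$, the vector is $-2^{-k}u_ke_2$.

Let $v$ be the remaining part of $w(T)$. Since $|\ell(\cdot)|\le C\|\cdot\|$ on $\R^{n-1}$, we obtain
\begin{equation}\label{route}
\E\big[\log\|M(T)u\|\,\big|\,Z(\cdot)\big]\ \ge\ \mm(P_v)-|w(S)|\log2-C .
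\end{equation}
The word $v$ depends on $u$, but it always contains all the letters from $(S,T]$. A walker that starts at $2$ and reads $v$ always waits at an unspent gap. So it steps exactly at the next zero of the gap that it occupies.

\bul Take $S=\lfloor\sqrt T\rfloor$. By \eqref{freq}, applied to the word $1,2,\dots,n-1,n-2,\dots,1$, the hypothesis on $w(S)$ holds with probability tending to one. The length $|w(T)|$ is at most the sum of the lengths of the words formed afresh on the unit intervals. By Proposition~\ref{Pui}(i), it follows that $\E|w(S)|=o(T)$ and that $|w(T)|/T$ is uniformly integrable. By \eqref{crude}, the event on which the hypothesis fails contributes $o(T)$ to \eqref{grow}.

If $n\ge5$, the walker that is never absorbed takes a step in every unit interval of $[S,T]$ during which all the gaps vanish. If $n=4$, every unit interval that spells $2,1,3,2,1,3$ supplies a run $1,3,2,1,3$ of effective collisions. In both cases these intervals have positive frequency, by \eqref{freq}. So \eqref{route}, with \eqref{key} or \eqref{four}, gives \eqref{grow} for some $\lambda>0$.

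\subsection{The rate in the corner regime}

We bound the number of steps from below by showing that the symmetric walker is absorbed quickly. For the driftless system, put
\[
\Gamma_k:=\frac kn\sum_{j=1}^nR_j-\sum_{j=1}^kR_j,\qquad k=0,\dots,n.
\]
Then $\Gamma_0=\Gamma_n=0$, the other $\Gamma_k$ are positive at positive times, and
\begin{equation}\label{lap}
2\Gamma_k-\Gamma_{k-1}-\Gamma_{k+1}=G_k .
\end{equation}
By \eqref{ranks}, for $0<k<n$ the process $\Gamma_k-\frac12L_k$ is a Brownian motion, with variance rate at least some $v_0>0$.

Let $J(t)$ be the position of the symmetric walker at time $t$. While it waits at $k$, the process $L_k$ does not increase. When it steps, $G_k=0$, so the jump of $\Gamma_{J(t)}(t)$ has mean zero by \eqref{lap}. Thus $\Gamma_{J(t)}(t)$ is a nonnegative local martingale. It vanishes from the moment of absorption, and until then its continuous part has variance rate at least $v_0$.

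The function $h(t,y)=\operatorname{erf}(y/\sqrt{2v_0t})$ is concave in $y\ge0$, vanishes at $y=0$, and solves $\partial_th=\frac12v_0\,\partial_y^2h$. Hence $h(e^T-t,\Gamma_{J(t)}(t))$ is a supermartingale for $e^S\le t\le e^T$.

Place the walker at $j$ at time $e^S$. Let $q_j$ be the conditional probability, given $X$, that it is not absorbed by time $e^T$. For $T\ge S+1$ we obtain
\begin{equation}\label{surv}
\E q_j\le C\,\frac{\E\|X(e^S)\|}{\sqrt{e^T-e^S}}\le Ce^{-(T-S)/2}.
\end{equation}
Let $\widehat N_j$ be the mean number of steps over the same period under $\widehat{\mathrm E}_j$. By \eqref{doob} with $y=1$ and Jensen's inequality, $q_j\ge s_j\kappa^{\widehat N_j}$. Together with \eqref{surv} and $\log^+y\le y$, this gives
\[
\E\Big(\frac{T-S}2-|\log\kappa|\,\min_{0<j<n}\widehat N_j\Big)^+\le C .
\]
For the word $v$ in \eqref{route} we have $\widehat{\mathrm E}_2[N]\ge\min_j\widehat N_j$. So \eqref{key} and \eqref{route} yield \eqref{grow} with the constant \eqref{lam}. \qed

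\section{Questions of uniqueness for three particles}\label{S7}

We prove Proposition~\ref{Pthree}. Let $n=3$, and let $X,X'$ solve \eqref{sde} with the same noise and with the drifts of the regime under consideration. Put $D=X'-X$. We show that
\begin{equation}\label{goal}
\P_{x,x'}\big(\|D(t)\|\to0\big)>0\qquad\text{whenever }\varrho(x),\varrho(x')>0.
\end{equation}
This suffices. Indeed, start the pair $(Z,Z')$ from its invariant law $\nu$. By the Poincar\'e recurrence theorem, the event that $Z(0)\ne Z'(0)$ and $\|Z'(s)-Z(s)\|\to0$ has probability zero. So \eqref{goal} forces $\nu$ to be carried by the diagonal.

\subsection{Nearby solutions}

We first show that, for $\pp$-a.e.\ $x$,
\begin{equation}\label{local}
\lim_{\delta\downarrow0}\ \inf_{\|x'-x\|\le\delta}\P_{x,x'}\big(\|D(t)\|\to0\big)=1 .
\end{equation}
By Proposition~\ref{Pui}(i) and the Borel--Cantelli lemma, $\sup_{0\le s\le T}\log^-\varrho(Z(s))=o(T)$. By \eqref{freq}, the number of effective collisions grows at least linearly. Hence, if $t_j$ are the effective collision times of $X$, then for $\pp$-a.e.\ $x$
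\begin{equation}\label{far}
\inf_{j\ge1}\ \inf_{t\le t_j}e^{j/16}\varrho(X(t))>0,\qquad \P_x\text{-a.s.}
\end{equation}

Put $\delta_j=\delta^{1/2}e^{-j/4}$, and proceed in rounds. As in the proof of Proposition~\ref{Plin}, $D$ is constant until an unspent gap $k$ satisfies $G_k\le|u_k|$, where $u$ is the vector that records $D$. Round $j$ begins at that time and has duration $\delta_j$. Call the round \emph{good} if:
\begin{enumerate}
\item[(a)] at its beginning, $\|D\|\le\delta_j$ and $\varrho(X)\ge\delta_j^{1/4}$;
\item[(b)] no particle of either solution moves by $\delta_j^{1/4}/10$ during the round;
\item[(c)] at its end, $u$ has been replaced by $A_k(\gamma_j)u$.
\end{enumerate}
Here $\gamma_j$ is a Cauchy variable, independent of the past. We couple it to the colliding pair, on an enlarged space, by Proposition~\ref{Ppair}(iii). Given (a), the conditional probability that (b) or (c) fails is at most $C\delta_j^{1/5}$. The sum of these bounds tends to zero with $\delta$.

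By \eqref{dD}, a pair can coalesce only at a collision. So as long as the rounds are good, round $j$ contains $t_j$, and at its end
\[
\|D\|\le C\delta\,(1+|\gamma_1|)\prod_{m=2}^j\frac{|1\pm\gamma_m|}2 .
\]
Since $\frac12\log2>\frac14$, \eqref{three} and the strong law of large numbers show that the right side is at most $\delta_{j+1}$ for all $j$, with probability tending to one as $\delta\downarrow0$. In view of \eqref{far}, all rounds are good with probability tending to one, uniformly in $x'$. On that event $\|D(t)\|\to0$. This proves \eqref{local}.

\subsection{Distant solutions}

By \eqref{local}, there are $\delta>0$ and a set $\mathcal K\subset H$ with $\pp(\mathcal K)>0$ on which all gaps exceed $\delta$ and the infimum in \eqref{local} is at least $1/2$. By symmetry and absolute continuity, we may take $\mathcal K$ to have positive Lebesgue measure in each of the six chambers. Starting from any $x,x'$, each of the following steps has positive conditional probability.

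\begin{enumerate}
\item Particle $3$ moves strictly above the other two, in both solutions. To see this, add a large drift to $B_3$ on $[0,1]$, which is an equivalent change of measure.

\item The pair $(1,2)$ reaches $D_1=D_2$ while particle $3$ stays above it. We use Proposition~\ref{Ppair}(i) and (ii) for the isolated pair, and the independence of $B_3$. A little later, particle $1$ is strictly the lowest in both solutions.

\item If $D_2\ne D_3$, the pair $(2,3)$ coalesces to a value within $\delta$ of $D_1$, while particle $1$ stays below it. This is possible because the Cauchy law has full support. Now $\|D\|\le\delta$, and a little later both solutions lie in the same open chamber.

\item The process $\Pi X$ enters $\mathcal K$ before either solution has another collision. Indeed, until such a collision $D$ is constant, and $X$ is a nondegenerate Brownian motion with drift in a convex open set. This set contains the part of $\mathcal K$ that lies in the chamber.
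\end{enumerate}
The Markov property now gives \eqref{goal}. \qed

\appendix
\section*{Appendix: Proof of Proposition \ref{Pint}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

By Girsanov's theorem and H\"older's inequality, it suffices to find $\epsilon>0$ such that, for zero drifts and uniformly in the initial point,
\begin{equation}\label{A0}
\P\big(G_k(1)+G_{k+1}(1)\le r\big)\le Cr^{2+\epsilon},\qquad k=1,\dots,n-2 .
\end{equation}
By \eqref{ranks}, $G(\cdot)$ is a reflected Brownian motion in the orthant. Its covariance matrix $\mathcal A$ is tridiagonal, with $\mathcal A_{kk}=\sigma_k^2+\sigma_{k+1}^2$ and $\mathcal A_{k,k+1}=-\sigma_{k+1}^2$. Its reflection matrix $\mathcal R$ is tridiagonal, with entries $1$ on the diagonal and $-1/2$ next to it.

We use the following comparison theorem \cite{Comp}. Consider two Skorokhod problems in the orthant whose reflection matrices are nonsingular $M$-matrices with unit diagonal. Suppose the first has a smaller initial point, smaller increments of the driving path, and a smaller reflection matrix, all entrywise. Then its solution is smaller at all times.

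\bul \emph{Boxes.} Let $\widetilde{\mathcal R}$ be symmetric and tridiagonal, with unit diagonal and
\[
\widetilde{\mathcal R}_{k,k+1}=\frac{2\mathcal A_{k,k+1}}{\mathcal A_{kk}+\mathcal A_{k+1,k+1}}\le-\frac12 ;
\]
the inequality is the concavity of the variances. With $\mathcal D$ the diagonal part of $\mathcal A$, we have the skew-symmetry relation $\widetilde{\mathcal R}\mathcal D+\mathcal D\widetilde{\mathcal R}=2\mathcal A$. Since $\mathcal A$ is positive definite, $\widetilde{\mathcal R}$ has positive eigenvalues and is a nonsingular $M$-matrix. By Harrison and Williams \cite{HW}, the reflected Brownian motion $\widetilde G$ with covariance $\mathcal A$, reflection matrix $\widetilde{\mathcal R}$ and drift $(-1,\dots,-1)$ has an invariant law $\widetilde\pp$ that is a product of exponentials.

Let $\tau_\delta$ be the first time at which all gaps are at least $\delta$. By comparison with the start at $0$, scaling and (F1), this happens with conditional probability at least $c$ in each time interval of length $\delta^2$. So $\P(\tau_\delta>1/2)\le Ce^{-c/\delta^2}$.

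After $\tau_\delta$, the process $G$ dominates $\widetilde G$ started at any point of $[0,\delta]^{n-1}$. Integrate this starting point against $\widetilde\pp$. For a decreasing set $E$ and $t\in[\frac12,1]$, we get
\[
\P(G(t)\in E)\le Ce^{-c/\delta^2}+C\delta^{1-n}\,\widetilde\pp(E).
\]
Take $\delta=1/\log(1/r)$. As $r\downarrow0$, uniformly in $t\in[\frac12,1]$, in $r_j\ge r$ and in the initial point,
\begin{equation}\label{box}
\P\big(G_j(t)\le r_j\text{ for all }j\in I\big)\le r^{-o(1)}\prod_{j\in I}r_j .
\end{equation}

\bul \emph{Three particles.} Let $G^\circ$ be the gap process of the isolated system with dispersions $\sigma_k,\sigma_{k+1},\sigma_{k+2}$, and let $\mathcal A^\circ$ be its covariance. A linear map turns $G^\circ$ into a standard Brownian motion in a wedge of angle $\xi$. Let $\vartheta_1,\vartheta_2$ be the reflection angles, counted positive towards the corner. Splitting the reflection vectors into normal and tangential parts gives
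\[
\tan\vartheta_1+\tan\vartheta_2=\frac{\sigma_k^2-2\sigma_{k+1}^2+\sigma_{k+2}^2}{2\sqrt{\det\mathcal A^\circ}}<0 .
\]
Thus $\alpha:=(\vartheta_1+\vartheta_2)/\xi<0$. The function $\phi(y)=|y|^\alpha\cos(\alpha\arg y-\vartheta_1)$ of Varadhan and Williams \cite{VW} is positive and harmonic, and its derivatives in the directions of reflection vanish on the faces.

Choose $a\in(0,1)$ with $\epsilon':=a|\alpha|\le1$. The Laplacian of $\phi^a$ is $-a(1-a)\phi^{a-2}|\nabla\phi|^2\le-c|y|^{-2-\epsilon'}$. Start $G^\circ$ at $0$. By It\^o's formula and \eqref{box},
\[
\E\int_1^2|G^\circ(t)|^{-2-\epsilon'}\,\dd t\le C\,\E|G^\circ(1)|^{-\epsilon'}<\infty .
\]
By scaling, $\E|G^\circ(1)|^{-2-\epsilon'}<\infty$. By comparison, from every initial point,
\begin{equation}\label{A2}
\P\big(|G^\circ(t)|\le r\big)\le C(r/\sqrt t\,)^{2+\epsilon'} .
\end{equation}

\bul \emph{The general case.} Put $b=r^{1/2}\log(1/r)$. Outside an event whose probability is smaller than any power of $r$, no gap oscillates by more than $b$ during $[1-r,1]$. On the event in \eqref{A0} there are then two possibilities.

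If $G_{k-1}$ or $G_{k+2}$ vanishes during $[1-r,1]$, that gap is at most $b$ at time $1$. By \eqref{box}, this case has probability at most $r^{5/2-o(1)}$.

Otherwise, $(G_k,G_{k+1})$ coincides on $[1-r,1]$ with a copy of $G^\circ$ that starts in $[0,2b]^2$ and is driven by the increments of the same noise. By \eqref{box} at time $1-r$ and \eqref{A2} with $t=r$, this case has probability at most $r^{1-o(1)}\,r^{1+\epsilon'/2}$.

So \eqref{A0} holds for any $\epsilon<\epsilon'/2$. \qed

\end{document}
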